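# Sound Compilation of Quantum λ-Terms via a Matrix Invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chardonnet, Dal Lago, Hoshino and Pistone compile a linear quantum λ-calculus into quantum circuits by means of two token machines. We give a short, direct proof of their main theorem: both machines always succeed, and the circuits they produce agree with the operational semantics. A type derivation is read as a network of matrices. The circuit built so far, multiplied by the part of the network that remains to be compiled, never changes along a run. Deadlocks are excluded by one induction on the typing rules. The proof uses no auxiliary machine and no simulation, and it applies at every type and under every scheduling of the rules.

**Keywords:** quantum λ-calculus, compiler correctness, token machines, geometry of interaction

## 1 Introduction

In a quantum λ-calculus [14], the outcome of a measurement can select a function, which is then passed to the rest of the program. A quantum circuit has no functions, and its gates must be listed before it runs. Turning terms into circuits therefore means removing higher-order control flow without knowing what the measurements will return.

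Chardonnet, Dal Lago, Hoshino and Pistone [3] do this with Girard's geometry of interaction [9]. Tokens travel in a type derivation, and a gate is emitted whenever they cross a constant. Their first machine, the QCSIAM, handles a conditional *asynchronously*, by compiling the remaining program once per branch. Their second machine, the QCSIAM$^!$, prefers a *synchronous* rule, which compiles the branches recursively and then resumes with a single set of tokens. Their main result [3, §5.3–5.4] is that both machines reach a final configuration and that, at first-order types, the resulting circuit computes the same mixed state as the term.

Their proof is the only one we know of. It slices circuits by branch choices and measurement outcomes, and establishes a bisimulation with distributions of configurations of a third, probabilistic machine. The synchronous rule requires a variant of that machine and a further simulation. Adequacy, termination and deadlock freedom of the probabilistic machine rest in turn on the proof-net theory of [6].

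*Contributions.* We prove the same result (Theorem 5.4) with none of these tools. Soundness follows from two identities between finite sums, one for each kind of transition. We prove it at all types, so the recursive calls of the synchronous rule are covered by the induction hypothesis. Deadlock freedom follows from a reducibility argument on finite graphs. The only facts we import are subject reduction and progress for the source calculus. The matrix semantics and the reducibility method are not new, and Section 7 gives their origins.

*Outline.* Section 2 explains the idea. Sections 3 and 4 recall terms and circuits and assign matrices to them. Section 5 presents the machines, states the theorem and proves soundness. Section 6 proves that every run succeeds. The last two sections discuss related work and the scope of the argument.

## 2 An Informal View on the Proof

Consider the following variant of an example from [3], where $z$ is a bit, $q$ is a qubit and $U,W$ are gates:
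$$(\mathtt{if}\ z\ \mathtt{then}\ \lambda f,g,x.\,f(g\,x)\ \mathtt{else}\ \lambda f,g,x.\,g(f\,x))\ U\ W\ q .$$
Draw the conditional as a box. Wires run from the box to $U$ and back, and from the box to $W$ and back. This picture has cycles, so it is not a circuit. It still has a value: put an index on each wire, multiply the corresponding matrix entries of all nodes, and sum over the internal indices.

The machine can do two things to such a picture. It can *fire* a node whose inputs are all available, moving it from the picture into the circuit. This takes one factor out of the sum. It can also *open* a box whose guard is available, continuing once with each branch in place of the box. This splits the matrix according to the index of the guard. Neither move changes the product of the circuit and the picture. When the picture is empty, the circuit therefore has the value we started with.

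It remains to see that some move is always possible. Opening a box requires only its guard. If we count only that dependency, the cycles in the example disappear, and we will show that linear typing excludes all others.

## 3 The $\lambda^Q$-Calculus and Its Matrices

**Syntax and types.** Types are built from the *atoms* $1,\mathtt{bit},\mathtt{qbit}$ by $\otimes$ and $\multimap$. A type without $\multimap$ is *first-order*. Each constant $c$ has a type $I_c\multimap O_c$ with $I_c,O_c$ first-order:
$$\mathtt{zero},\mathtt{one}:1\multimap\mathtt{bit},\qquad \mathtt{discard}:\mathtt{bit}\multimap1,\qquad \mathtt{new}:\mathtt{bit}\multimap\mathtt{qbit},\qquad \mathtt{meas}:\mathtt{qbit}\multimap\mathtt{bit},$$
and $U:\mathtt{qbit}^{\otimes n}\multimap\mathtt{qbit}^{\otimes n}$ for each unitary gate $U$. Terms and typings are given by the following rules, in which $\Gamma$ and $\Delta$ are disjoint.

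$$\frac{}{x:A\vdash x:A}\qquad\frac{}{\vdash c:I_c\multimap O_c}\qquad\frac{}{\vdash *:1}\qquad\frac{\Gamma\vdash M:1\quad\Delta\vdash N:A}{\Gamma,\Delta\vdash\mathtt{let}\ {*}=M\ \mathtt{in}\ N:A}$$

$$\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\multimap B}\qquad\frac{\Gamma\vdash M:A\multimap B\quad\Delta\vdash N:A}{\Gamma,\Delta\vdash M\,N:B}\qquad\frac{\Gamma\vdash M:A\quad\Delta\vdash N:B}{\Gamma,\Delta\vdash\langle M,N\rangle:A\otimes B}$$

$$\frac{\Gamma\vdash M:A\otimes B\quad\Delta,x:A,y:B\vdash N:C}{\Gamma,\Delta\vdash\mathtt{let}\ \langle x,y\rangle=M\ \mathtt{in}\ N:C}\qquad\frac{\Gamma\vdash M:\mathtt{bit}\quad\Delta\vdash N_1:A\quad\Delta\vdash N_0:A}{\Gamma,\Delta\vdash\mathtt{if}\ M\ \mathtt{then}\ N_1\ \mathtt{else}\ N_0:A}$$

A derivation is *Boolean* if all types in its conclusion are first-order. Throughout, the bit $1$ means true and selects the then-branch.

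**Operational semantics.** Two further terms $\mathtt{tt},\mathtt{ff}:\mathtt{bit}$ occur at run time only. Values are variables, constants, $*$, $\mathtt{tt}$, $\mathtt{ff}$, abstractions, and pairs of values. A *closure* $[Q,L,M]$ consists of a list $L$ of qubit variables, a unit vector $Q\in\mathbb C^{2^{|L|}}$, and a term $M$ typed in the context $L$.

Reduction is call-by-value, from left to right, and never takes place under a binder or in a branch. The classical steps are the usual ones for $(\lambda x.M)V$, for the two forms of $\mathtt{let}$, and for a conditional on $\mathtt{tt}$ or $\mathtt{ff}$. A redex $c\,V$ performs the operation $c$:

- $\mathtt{zero}$ and $\mathtt{one}$ return $\mathtt{ff}$ and $\mathtt{tt}$, and $\mathtt{discard}$ returns $*$.
- $\mathtt{new}$ appends a qubit $|0\rangle$ or $|1\rangle$, according to its argument, and returns a fresh variable naming it.
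- $U$ acts on the qubits listed in $V$ and returns $V$.
- If $Q=\alpha_0\,Q_0\otimes|0\rangle+\alpha_1\,Q_1\otimes|1\rangle$, with unit vectors $Q_b$ and with $x$ naming the last factor, then $\mathtt{meas}\ x$ returns the bit $b$ and leaves the register $Q_b$ with probability $|\alpha_b|^2$.

Reduction preserves types, and a closure whose term is not a value can reduce [14]. Each step shortens the term, if we count only the longer branch of each conditional. Hence a closure $m$ evaluates to a finite distribution $\mathrm{eval}(m)$ of closures whose terms are values.

**Matrices.** Put $D_1=\{\bullet\}$, $D_{\mathtt{bit}}=\{0,1\}$ and $D_{\mathtt{qbit}}=\{0,1\}^2$. If $X$ is a type, a context, or any finite family of atom occurrences, let $D_X$ be the product of these sets over the atoms of $X$. Unit atoms do not affect this product.

A mixed state of the bits and qubits of $X$ is a row vector indexed by $D_X$, listing the entries of its density matrix. A qubit contributes a row index and a column index, and a bit contributes the same index to both. Matrices act on the right, and we write $\Phi(\rho)$ for $\rho\Phi$. Let $[P]$ be $1$ if $P$ holds and $0$ otherwise. The usual completely positive maps of the constants have the matrices
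$$[\![\mathtt{zero}]\!](\bullet,b)=[b=0],\qquad[\![\mathtt{one}]\!](\bullet,b)=[b=1],\qquad[\![\mathtt{discard}]\!](b,\bullet)=1,$$
$$[\![\mathtt{new}]\!](b,(i,j))=[\![\mathtt{meas}]\!]((i,j),b)=[i=j=b],\qquad[\![U]\!]((i,j),(k,l))=U_{ki}\overline{U_{lj}}.$$

A derivation of $\Gamma\vdash M:A$ denotes a function $[\![M]\!]:D_\Gamma\times D_A\to\mathbb C$. A constant denotes its matrix, read as a function on $D_{I_c\multimap O_c}=D_{I_c}\times D_{O_c}$. We put $[\![*]\!](\bullet)=1$, $[\![\mathtt{tt}]\!](b)=[b=1]$, $[\![\mathtt{ff}]\!](b)=[b=0]$, and

$$\begin{aligned}
[\![x]\!](a;a')&=[a=a']\\
[\![\lambda x.M]\!](\gamma;a,b)&=[\![M]\!](\gamma,a;b)\\
[\![M\,N]\!](\gamma,\delta;b)&=\textstyle\sum_a[\![M]\!](\gamma;a,b)\,[\![N]\!](\delta;a)\\
[\![\langle M,N\rangle]\!](\gamma,\delta;a,b)&=[\![M]\!](\gamma;a)\,[\![N]\!](\delta;b)\\
[\![\mathtt{let}\ {*}=M\ \mathtt{in}\ N]\!](\gamma,\delta;a)&=[\![M]\!](\gamma;\bullet)\,[\![N]\!](\delta;a)\\
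[\![\mathtt{let}\ \langle x,y\rangle=M\ \mathtt{in}\ N]\!](\gamma,\delta;e)&=\textstyle\sum_{a,b}[\![M]\!](\gamma;a,b)\,[\![N]\!](\delta,a,b;e)\\
[\![\mathtt{if}\ M\ \mathtt{then}\ N_1\ \mathtt{else}\ N_0]\!](\gamma,\delta;a)&=\textstyle\sum_b[\![M]\!](\gamma;b)\,[\![N_b]\!](\delta;a).
\end{aligned}\tag{1}$$

This is Selinger and Valiron's semantics [13], written in coordinates.

A first-order value $V$ in a closure is a tuple of units, bits and qubit variables. Let $\mathtt{mix}[Q,L,V]$ be the state whose bits are those of $V$ and whose qubits are in state $QQ^\dagger$, in the order in which $V$ lists them. By (1), it equals $[\![V]\!](QQ^\dagger)$. We extend $\mathtt{mix}$ to distributions by averaging.

An *input closure* for a Boolean typing $x_1:A_1,\dots,x_n:A_n\vdash M:A$ is a closure $m=[Q,L,M[\vec x\leftarrow\vec V]]$, given by values $V_i:A_i$. Its input state is $\mathtt{mix}_{\rm in}(m)=\mathtt{mix}[Q,L,\langle V_1,\dots,V_n\rangle]$. In particular, if all inputs are qubits and $V_i=x_i$, then $m=[Q,L,M]$ and its input state is $QQ^\dagger$.

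The next proposition is the soundness of the model of [13]. We include its proof.

**Proposition 3.1.** *For every input closure $m$ of a Boolean typing of $M$, we have $[\![M]\!](\mathtt{mix}_{\rm in}(m))=\mathtt{mix}(\mathrm{eval}(m))$.*

*Proof.* In each product in (1), the index of a free variable occurs in exactly one factor. Induction on $M$ and distributivity therefore give
$$[\![M[x\leftarrow N]]\!](\gamma,\delta;b)=\textstyle\sum_a[\![M]\!](\gamma,a;b)\,[\![N]\!](\delta;a).\tag{2}$$

Call $[\![P]\!](QQ^\dagger)$ the *vector* of a closure $[Q,L,P]$. By (2), the vector of $m$ is $[\![M]\!](\mathtt{mix}_{\rm in}(m))$. The average vector of $\mathrm{eval}(m)$ is $\mathtt{mix}(\mathrm{eval}(m))$. So it suffices to show that each step preserves the vector on average.

Consider a step on a redex $R$ in an evaluation context. The hole is not under a binder, so filling it is a substitution. By (2), the vector of the closure is then a linear function, determined by the context, of $(\mathrm{id}\otimes[\![R]\!])(QQ^\dagger)$. Here $\mathrm{id}$ acts on the qubits not in $R$. It is enough to check that this last vector is preserved on average.

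A classical redex has the same matrix as its reduct, by (1) and (2). For $R=c\,V$, the vector is obtained by applying $\mathrm{id}\otimes[\![c]\!]$ to the joint state of the other qubits and $V$. If $c\neq\mathtt{meas}$, this is exactly the state after the step. If $c=\mathtt{meas}$, its component at the bit $b$ is the diagonal block $|\alpha_b|^2Q_bQ_b^\dagger$ of $QQ^\dagger$. This is the state after outcome $b$, weighted by its probability. ∎

## 4 Quantum Circuits

Circuits act on labelled wires, each carrying a bit or a qubit. They are built from the identity $\mathrm{Id}$, renamings of wires and the gates $c$, by sequential composition $C;C'$ and by conditionals $\mathtt{if}\ g\ \mathtt{then}\ C_1\ \mathtt{else}\ C_0$. A conditional consumes the bit on wire $g$, and its two branches have the same inputs and the same outputs.

A circuit from wires $X$ to wires $Y$ denotes a $D_X\times D_Y$ matrix. A gate denotes $[\![c]\!]\otimes\mathrm{id}$, a renaming denotes the corresponding identity, and $[\![C;C']\!]=[\![C]\!]\,[\![C']\!]$. A conditional denotes $\mathrm{if}_g([\![C_1]\!],[\![C_0]\!])$, where, writing $b$ for the index of $g$,
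$$\mathrm{if}_g(\Phi_1,\Phi_0)((b,x),y)=\Phi_b(x,y).$$

An *extended circuit* is a tree $E::=C\mid C\overset{g}{\mapsto}(E_1,E_0)$. If all its leaves have the same outputs, it stands for the circuit $\tau(E)$ given by
$$\tau(C)=C,\qquad\tau\big(C\overset{g}{\mapsto}(E_1,E_0)\big)=C;\ \mathtt{if}\ g\ \mathtt{then}\ \tau(E_1)\ \mathtt{else}\ \tau(E_0),$$
and we put $[\![E]\!]=[\![\tau(E)]\!]$.

## 5 The Token Machine

### 5.1 Derivations as Nets

A *position* of a derivation $\pi$ is an occurrence of an atom in one of its judgments. It is *positive* if it lies on the left-hand side of an even number of enclosing symbols $\multimap$ and $\vdash$, and *negative* otherwise. Let $\mathrm{In}(\pi)$ and $\mathrm{Out}(\pi)$ be the negative and the positive positions of the conclusion $\Gamma\vdash M:A$.

We write $[\![\pi]\!]$ for the function $[\![M]\!]$ arranged as a $D_{\mathrm{In}(\pi)}\times D_{\mathrm{Out}(\pi)}$ matrix. For Boolean $\pi$, no rearrangement is needed.

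A *node* $t$ has a set $\mathrm{in}(t)$ of input positions and a disjoint set $\mathrm{out}(t)$ of output positions. A finite set $\mathcal N$ of nodes is a *net from $X$ to $Y$* if
$$X\uplus\biguplus_{t\in\mathcal N}\mathrm{out}(t)\;=\;Y\uplus\biguplus_{t\in\mathcal N}\mathrm{in}(t).\tag{3}$$
The elements of this common set are the positions of the net. Thus each position is produced once and consumed once.

A typing rule *receives* the negative positions of its conclusion and the positive positions of its premises, and it *emits* the others. Each instance of a rule has the following nodes.

- **Wires.** In every rule other than the constant and conditional rules, each context and each type metavariable occurs twice. Of two corresponding positions, one is received and the other is emitted. A wire has the former as input and the latter as output. The two occurrences of $\Gamma$ in a conditional are wired in the same way.
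- **Sources and sinks.** The position in $\vdash *:1$ is the output of a source, which has no input. The displayed $1$ in the first premise of $\mathtt{let}\ *$ is the input of a sink, which has no output.
- **Gates.** A constant $c$ gives a gate, with the positions of $I_c$ as inputs and those of $O_c$ as outputs.
- **Boxes.** A conditional gives a box. Its inputs are the displayed $\mathtt{bit}$ of the first premise, called the *guard*, and the negative positions of the conclusion that lie in $\Delta$ or $A$. Its outputs are the positive positions of the conclusion that lie in $\Delta$ or $A$.

Let $\mathcal N(\pi)$ consist of the nodes of all rules of $\pi$ that are not inside a branch of a conditional. It is a net from $\mathrm{In}(\pi)$ to $\mathrm{Out}(\pi)$, because each position of an intermediate judgment is emitted by one of the two adjacent rules and received by the other.

Let $t$ be a box with guard $g$ and branch derivations $\pi_1,\pi_0$. Let $t^b$ consist of $\mathcal N(\pi_b)$ and of the wires that join $\Delta,A$ in the conclusion of $\pi_b$ with $\Delta,A$ in the conclusion of the conditional. This is a net from $\mathrm{in}(t)\setminus\{g\}$ to $\mathrm{out}(t)$. For a set of nodes $\mathcal N$ containing $t$, put
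$$\mathcal N[t^b]=(\mathcal N\setminus\{t\})\cup t^b .$$
An *unfolding* of $\pi$ is a set of nodes obtained from $\mathcal N(\pi)$ by zero or more such replacements.

### 5.2 The Machine

**Definition 5.1.** A *configuration* is an extended circuit whose leaves are triples $(C,X,\mathcal N)$. Here $X$ is the set of *marked* positions, $\mathcal N$ is the set of *pending* nodes, and $C$ is a circuit whose output wires are labelled by the non-unit positions of $X$.

A *run* on $\pi$ starts from $(\mathrm{Id},\mathrm{In}(\pi),\mathcal N(\pi))$ and rewrites one leaf at a time, by one of two rules.

- **Fire.** If $t\in\mathcal N$ and $\mathrm{in}(t)\subseteq X$, then
$$(C,X,\mathcal N)\ \to\ \big(C;C_t,\ \ (X\setminus\mathrm{in}(t))\cup\mathrm{out}(t),\ \ \mathcal N\setminus\{t\}\big).$$
The circuit $C_t$ is a renaming for a wire, the identity for a source or a sink, and $c$ for the gate of a constant $c$. For a box with guard $g$, it is $\mathtt{if}\ g\ \mathtt{then}\ \tau(E_1)\ \mathtt{else}\ \tau(E_0)$. Here $E_b$ is the result of a run on the branch $\pi_b$, with its input and output wires named after the corresponding positions of $t$.

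- **Open.** If $t\in\mathcal N$ is a box whose guard $g$ is in $X$, then
$$(C,X,\mathcal N)\ \to\ C\overset{g}{\mapsto}\Big((\mathrm{Id},X\setminus\{g\},\mathcal N[t^1]),\ (\mathrm{Id},X\setminus\{g\},\mathcal N[t^0])\Big).$$

A configuration is *final* if no leaf has a pending node. Its underlying extended circuit is then the *result* of the run.

**Lemma 5.2.** *At every leaf $(C,X,\mathcal N)$ reached in a run on $\pi$, the set $\mathcal N$ is a net from $X$ to $\mathrm{Out}(\pi)$ and is contained in an unfolding of $\pi$. In particular, $X=\mathrm{Out}(\pi)$ when $\mathcal N$ is empty.*

*Proof.* Both properties hold initially. Firing $t$ deletes a node and removes $\mathrm{in}(t)$ from both sides of (3). Opening $t$ performs one replacement; it removes $g$ from both sides of (3) and adds the positions of $\mathcal N(\pi_b)$, which are new, to both sides. ∎

**Remark 5.3 (The machines of [3]).** The QCSIAM and the QCSIAM$^!$ are two schedulings of Definition 5.1. The correspondence is as follows.

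| In [3] | Here |
|---|---|
| token $(\sigma,\mathcal G)$ | $\sigma$ is marked at the leaf with address $\mathcal G$ |
| structural and guard rules; entering or leaving a chosen branch | Fire on a wire |
| circuit rule | Fire on a gate |
| synchronous rule | Fire on a box |
| asynchronous branching rule | Open |

There are two differences of bookkeeping. First, [3] does not store $\mathcal N$. Storing it forbids no move, since by Lemma 5.2 the node waiting for a marked position is always pending. Second, [3] creates the tokens of sources at the start of a run or when their branch is chosen, and it leaves spent tokens on guards and sinks. Spent tokens label no circuit wire. Forgetting them amounts to firing sources and sinks as soon as possible.

With this understood, the QCSIAM never fires a box, and the QCSIAM$^!$ opens a box only when nothing can be fired. Neither stops while a transition is available, because a box that can be fired can also be opened.

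A configuration is final in the sense of [3] when the tokens that are not spent occupy exactly $\mathrm{Out}(\pi)$. No transition is then available. By Lemma 5.2 and part (i) below, the two notions of final configuration agree.

**Theorem 5.4 (Totality and soundness).** *Let $\pi$ be any derivation of $\Gamma\vdash M:A$.*

*(i) Every run on $\pi$ is finite, recursive calls included. A run that cannot be extended ends in a final configuration.*

*(ii) Every result $E$ of a run on $\pi$ satisfies $[\![E]\!]=[\![\pi]\!]$.*

*(iii) If $\pi$ is Boolean, then for every result $E$ and every input closure $m$,*
$$[\![E]\!](\mathtt{mix}_{\rm in}(m))=\mathtt{mix}(\mathrm{eval}(m)).$$

Parts (i) and (iii) are the termination and soundness statements of [3], for both machines. We prove (ii) and (iii) now, and (i) in Section 6.

### 5.3 Soundness

Give each node $t$ a $D_{\mathrm{in}(t)}\times D_{\mathrm{out}(t)}$ matrix $[\![t]\!]$. It is the identity for a wire, the scalar $1$ for a source or a sink, $[\![c]\!]$ for a gate, and $\mathrm{if}_g([\![\pi_1]\!],[\![\pi_0]\!])$ for a box. For a net $\mathcal N$ from $X$ to $Y$ with set of positions $P$, define
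$$[\![\mathcal N]\!](x,y)=\sum_{\substack{z\in D_P\\ z|_X=x,\ z|_Y=y}}\ \prod_{t\in\mathcal N}[\![t]\!]\big(z|_{\mathrm{in}(t)},\,z|_{\mathrm{out}(t)}\big).\tag{4}$$
The empty net denotes the identity.

Suppose that $\mathcal N'\subseteq\mathcal N$ is itself a net, from $X'$ to a disjoint set $Y'$. By (3), its positions outside $X'\cup Y'$ touch no other node and lie outside $X\cup Y$. Summing over them first replaces the factors of $\mathcal N'$ in (4) by the single factor $[\![\mathcal N']\!](z|_{X'},z|_{Y'})$. We call this *grouping* $\mathcal N'$.

**Lemma 5.5.** *For every derivation $\pi$, we have $[\![\mathcal N(\pi)]\!]=[\![\pi]\!]$. For every box $t$ with branches $\pi_1,\pi_0$, we have $[\![t^b]\!]=[\![\pi_b]\!]$.*

*Proof.* Use induction on $\pi$, and group the net of each premise that is not a branch. What remains in (4) is the matrix of each such premise, multiplied by the matrices of the nodes of the last rule. The wires force the two occurrences of each context or type metavariable to carry the same index. The indices that are not thereby fixed by the conclusion are summed over. Sources and sinks contribute $1$, a gate contributes $[\![c]\!]$, and a box whose guard has index $b$ contributes $[\![N_b]\!](\delta;a)$. For each rule, this is the defining clause of $[\![\pi]\!]$ in Section 3.

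The net $t^b$ differs from $\mathcal N(\pi_b)$ only by one wire at each input and output. ∎

**Lemma 5.6.** *Let $\mathcal N$ be the pending net at a leaf reached in a run. If $t$ can be fired there, then*
$$[\![\mathcal N]\!]=([\![t]\!]\otimes\mathrm{id})\,[\![\mathcal N\setminus\{t\}]\!].\tag{5}$$
*If $t$ can be opened there and has guard $g$, then*
$$[\![\mathcal N]\!]=\mathrm{if}_g\big([\![\mathcal N[t^1]]\!],\,[\![\mathcal N[t^0]]\!]\big).\tag{6}$$

*Proof.* For (5), write $x=(u,v)$, where $u$ is the index of $\mathrm{in}(t)$. The inputs of $t$ are marked, so by (3) they touch no other node and are not in $\mathrm{Out}(\pi)$. Splitting the sum (4) according to the index $w$ of $\mathrm{out}(t)$ gives
$$[\![\mathcal N]\!]((u,v),y)=\sum_w[\![t]\!](u,w)\,[\![\mathcal N\setminus\{t\}]\!]((w,v),y).$$

For (6), fix the index $b$ of $g$. As $g$ is marked, it touches only $t$. The factor of $t$ in (4) is now $[\![\pi_b]\!]$, which equals $[\![t^b]\!]$ by Lemma 5.5. The resulting sum is the one obtained by grouping $t^b$ in $\mathcal N[t^b]$. ∎

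*Proof of Theorem 5.4 (ii) and (iii).* We prove (ii) by induction on $\pi$. Every node fired in the run satisfies $[\![C_t]\!]=[\![t]\!]\otimes\mathrm{id}$. For a box, this is the induction hypothesis for its two branches. For any other node, it holds by definition.

Define the *value* of a configuration by
$$\|(C,X,\mathcal N)\|=[\![C]\!]\,[\![\mathcal N]\!],\qquad\big\|C\overset{g}{\mapsto}(K_1,K_0)\big\|=[\![C]\!]\ \mathrm{if}_g(\|K_1\|,\|K_0\|).$$
By (5) and (6), a transition replaces a leaf by a tree of the same value. The value is therefore constant along the run. It is $[\![\pi]\!]$ at the start, by Lemma 5.5. It is $[\![E]\!]$ at the end, since all pending nets are then empty. This proves (ii).

Part (iii) follows from (ii) and Proposition 3.1. ∎

## 6 On Deadlocks and Types

The only *trigger* of a box is its guard. The triggers of any other node are all of its inputs. A pending node thus allows a transition as soon as its triggers are marked. The *dependency graph* of a set of nodes has their positions as vertices, and an edge from each trigger of a node to each output of that node.

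**Lemma 6.1.** *The dependency graph of any unfolding of any derivation is acyclic.*

*Proof.* An *$A$-graph* is a finite directed graph with one distinguished vertex, called a *port*, for each atom occurrence of $A$. Given $A$-graphs $F$ and $T$, form $F\cdot T$ from their disjoint union by adding an edge between each pair of corresponding ports. The edge goes from $F$ to $T$ if the atom is positive in $A$, and from $T$ to $F$ otherwise.

By induction on $A$, we single out two classes of *acyclic* $A$-graphs, the *tests* and the *good* graphs.

- If $A$ is an atom, every acyclic $A$-graph is a test.
- The tests for $A\multimap B$ are the graphs $F\sqcup T$, with $F$ good for $A$ and $T$ a test for $B$.
- The tests for $A\otimes B$ are the acyclic graphs $T$ such that $(F\sqcup G)\cdot T$ is acyclic for all $F$ good for $A$ and $G$ good for $B$.
- At every type, an acyclic graph $F$ is good if $F\cdot T$ is acyclic for every test $T$.

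Let $Z_A$ consist of the ports alone, with no edges. Attaching $Z_A$ to a graph adds only vertices of degree one, so it creates no cycle. Hence $Z_A$ is good and, by induction on $A$, it is also a test. In particular, both classes are nonempty.

Let $H$ be the dependency graph of an unfolding of a derivation of $x_1:A_1,\dots,x_n:A_n\vdash M:A'$, with the positions of the conclusion as ports. Given $A_i$-graphs $F_i$, let $H[\vec F]$ be the $A'$-graph obtained by attaching each $F_i$ to the ports of $A_i$, as in $F_i\cdot H$. We prove the following claim by induction on the derivation.

> If every $F_i$ is good and $T$ is a test for $A'$, then $H[\vec F]\cdot T$ is acyclic.

Since tests exist, the claim says that $H[\vec F]$ is good. Since good graphs exist, it implies the lemma.

In $H[\vec F]\cdot T$, a position of the conclusion that lies on a wire of the last rule has one incoming and one outgoing edge. Replacing these by a single edge does not affect the existence of a cycle, and we do so for all such positions. We write $G_1,G_2$ for the graphs of the unfolded premises, with the relevant $F_i$ attached.

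1. *Variable.* The graph is $F_1\cdot T$, which is acyclic because $F_1$ is good.

2. *Abstraction.* The test is $F\sqcup T'$, with $F$ good and $T'$ a test. The graph is the one in the induction hypothesis for the premise, with $F$ attached to the bound variable and with the test $T'$.

3. *Application.* The graph is $G_1\cdot(G_2\sqcup T)$. By induction, $G_1$ and $G_2$ are good. So $G_2\sqcup T$ is a test, and the graph is acyclic.

4. *Pair.* The graph is $(G_1\sqcup G_2)\cdot T$, with $G_1,G_2$ good. It is acyclic by the definition of tests for a tensor.

5. *Elimination of a pair.* Regard $T'=G_2\cdot T$ as an $(A\otimes B)$-graph, whose ports are those of the bound variables $x:A$ and $y:B$. By induction, $(F\sqcup G)\cdot T'$ is acyclic for all good $F,G$. Hence $T'$ is acyclic and is a test. The whole graph is $G_1\cdot T'$, and $G_1$ is good.

6. *Elimination of a unit, or a conditional whose box has been replaced.* The graph is the disjoint union of $G_1$ and $G_2\cdot T$, where $G_2$ comes from the body or from the chosen branch. Both parts are acyclic by induction.

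7. *Constant or unit.* For a constant, the test is $F\sqcup T'$ with both parts acyclic. All atoms are positive in $I_c$ and in $O_c$. So the remaining edges go from $F$ to the inputs of the gate, from these to its outputs, and from these to $T'$. None lies on a cycle. For $*$, the graph is $T$ with one extra vertex of degree one.

8. *A conditional whose box has not been replaced.* The graph $G_1$ of the guard, the test $T$ and the graphs $F_i$ for $\Delta$ are acyclic. The inputs of the box other than the guard have no outgoing edge, so we may delete them. Every remaining edge outside those acyclic pieces goes from the guard to an output of the box, or from such an output to $T$ or to an $F_i$ for $\Delta$. None lies on a cycle. ∎

*Proof of Theorem 5.4 (i).* By induction on $\pi$, all recursive calls terminate with a result. Give a box $t$ the size $1+|t^1|+|t^0|$ and every other node the size $1$, where $|\mathcal N|$ is the total size of the nodes of $\mathcal N$. A transition replaces one leaf by at most two leaves, each with a strictly smaller pending net. So the sum of $3^{|\mathcal N|}$ over the leaves decreases, and the run is finite.

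Now suppose that a leaf $(C,X,\mathcal N)$ has a pending node but allows no transition. Then every node of $\mathcal N$ has an unmarked trigger. By Lemma 5.2 and (3), an unmarked trigger is an output of some node of $\mathcal N$, which has an unmarked trigger in turn. We can thus walk backwards forever in the finite dependency graph of $\mathcal N$, so this graph has a cycle. But $\mathcal N$ is contained in an unfolding of $\pi$, which contradicts Lemma 6.1. ∎

The uniqueness and confluence properties of [3] follow at once.

**Corollary 6.2.** *Any two runs on $\pi$ extend to runs with results $E$ and $E'$, and any such results satisfy $[\![E]\!]=[\![E']\!]$.*

*Proof.* The extensions exist by Theorem 5.4 (i), and both results denote $[\![\pi]\!]$ by (ii). ∎

For the QCSIAM, the two final configurations also have the same tokens. No box is fired, so the addresses of the leaves are exactly the complete choices of branches, and each leaf is marked on $\mathrm{Out}(\pi)$.

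## 7 Related Work

The machines, and parts (i) and (iii) of Theorem 5.4 for their two schedulings, are due to Chardonnet, Dal Lago, Hoshino and Pistone [3]. What is new here is the proof, together with part (ii) at higher types and the extension to arbitrary schedulings.

Multi-token machines for quantum terms go back to Dal Lago and Zorzi [7], who treat a calculus without measurements or conditionals. They remark that general linear maps, unlike unitary ones, would support a compositional description of their machine, at the price of a weaker link with quantum computation. Our invariant takes this route, since the pending net only needs to denote a matrix. Dal Lago, Faggian, Hasuo and Yoshimizu [5] derive deadlock freedom from a correctness criterion for proof nets. Dal Lago, Faggian, Valiron and Yoshimizu [6] prove adequacy for a language with duplication and recursion, which our finite argument does not cover.

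The clauses (1) and Proposition 3.1 come from Selinger and Valiron [13], and our notation follows weighted relational models [11]. Formula (4) is the standard contraction of a tensor network. A token machine has been compared with the matrix of a diagram for the ZX-calculus [4], and quantum Bayesian networks have been typed by proof nets in [8]. Castellan and Clairambault [2] present multi-token machines as Petri nets and relate them to a denotational semantics, in their case a game semantics.

The proof of Lemma 6.1 is an instance of reducibility by orthogonality, as in Girard [9] and Hyland and Schalk [10]. Abramsky, Gay and Nagarajan [1] use this method for deadlock freedom of processes. Nguyen and Seiller [12] study graphs that are orthogonal when plugging them together creates no alternating cycle. Our adaptation is to let a box depend on its guard alone, so that the argument never looks inside an unopened conditional.

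## 8 Conclusion

Both compilers of [3] are correct because their transitions are the identities (5) and (6), and they always succeed because linear typing makes the dependencies between triggers acyclic. Neither fact depends on when the synchronous rule is used, so any other policy for choosing between firing and opening a box is covered by the same proof. The later pass of [3] that removes conditionals from circuits, and its type system for efficient compilation, are separate results. We have neither used nor reproved them.
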